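\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Symplectic rational blow-down via K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gay and Stipsicz that rational
blow-downs along the three-legged plumbing trees of the families
$\mathcal W$, $\mathcal N$ and $\mathcal M$ are symplectic. The proof uses no
contact topology.
\end{abstract}
\maketitle

\section{Introduction}

A rational blow-down removes a neighbourhood of a configuration of spheres
from a $4$--manifold and puts a rational homology disk in its place.
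Fintushel--Stern~\cite{FS} and J.~Park~\cite{Pa} defined it for certain chains
of spheres, and Symington~\cite{Sy1,Sy2} showed that for these chains it
respects symplectic structures. Stipsicz, Szab\'o and Wahl~\cite{SSW} obtained
rational homology disks for many other trees by smoothing surface
singularities. Gay and Stipsicz~\cite{GS1} then extended Symington's theorem to
the following ones.

\begin{defn}
Write $(e;L_1,L_2,L_3)$ for the star-shaped tree of spheres with central
framing $-e$, where the string $L_k$ lists the negatives of the framings on the
$k$th leg, starting next to the centre. The symbol $2^m$ stands for $m$ entries
equal to $2$, and a substring $a,2^{-1},b$ stands for the single entry $a+b-2$.
For $p,q,r\geq0$ let
\begin{align*}
\Gamma_{p,q,r}&=(4;\ [2^q,p+3],\ [2^r,q+3],\ [2^p,r+3]),\\
\Delta_{p,q,r}&=(3;\ [p+2],\ [2^r,q+4],\ [2^q,3,2^{p-1},r+3]),\\
\Lambda_{p,q,r}&=(2;\ [p+2],\ [r+3],\ [2^q,3,2^{r-1},3,2^{p-1},q+4]).
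\end{align*}
These three families are called $\mathcal W$, $\mathcal N$ and $\mathcal M$,
and their union is called $\cG$.
\end{defn}

\begin{thm}[Gay--Stipsicz]\label{t:main}
Let $S_1,\dots,S_n$ be symplectic spheres in a symplectic $4$--manifold
$(X,\omega)$ which meet $\omega$--orthogonally, with plumbing tree
$\Gamma\in\cG$. Then one can choose a tubular neighbourhood $S_\Gamma$ of
$\bigcup S_i$ and a rational homology disk $B_\Gamma$ so that
$X_\Gamma=(X-\intr S_\Gamma)\cup B_\Gamma$ carries a symplectic form equal to
$\omega$ on $X-\intr S_\Gamma$.
\end{thm}

The earlier proofs that we know all build an $\omega$--convex model of the
plumbing and then identify the contact structure on its boundary.
In~\cite{GS1} the model is assembled from toric pieces, and the identification
rests on Heegaard Floer theory and on the classification of tight contact
structures on small Seifert spaces. The open book and Lefschetz fibration
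arguments of \cite{GS2,GM} cover $\mathcal W\cup\mathcal N$. H.~Park and
Stipsicz~\cite{PS} treat every negative definite graph and every smoothing:
they construct horizontal open books on the boundary of the model
of~\cite{GS2}, and apply theorems of Giroux and of
Caubel--N\'emethi--Popescu-Pampu~\cite{CNP}. Li and
Mak~\cite[Proposition~2.14]{LM} reach the same identification by comparing that
model with McLean's contact links of symplectic divisors~\cite{McL}.

We take the resolution of the singularity itself as the model, so that no
boundaries have to be identified afterwards. There are three steps.
\begin{enumerate}
\item Near the spheres, $\omega$ is a K\"ahler form on the resolution. Off the
exceptional curve it has a potential $\varphi$, which tends to $-\infty$ at the
singular point.
\item A smoothed maximum of $\varphi$ and $|z|^2-\mathrm{const}$ turns $\omega$
into the Euclidean form near the singular point.
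\item The Euclidean form is also defined on the nearby smooth fibers, and a
cutoff function carries the construction over to one of them.
\end{enumerate}
Step (1) is done in Section~\ref{s:kahler}, and steps (2) and (3) in
Section~\ref{s:milnor}. Besides textbook material we quote two results, both of
which are also quoted in~\cite{GS1}: Moser's neighbourhood theorem
(Theorem~\ref{t:moser}) and the existence of the smoothings
(Theorem~\ref{t:ssw}).

The individual tools are classical. Step (1) adapts the curvature argument
behind Grauert's contraction criterion~\cite{Gr}; for a related symplectic form
on a resolution see~\cite[Lemma~5.25]{McL}. The linear algebra in this step is
the same as in~\cite[Section~3]{GS2}. Step (2) is the usual regularized
maximum~\cite[Chapter~I, \S5]{De}. For earlier symplectic surgeries which pass
between the smoothing and the resolution of a singularity, as we do in step
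(3), see Smith and Thomas~\cite{ST}. Grauert's theorem is considered in the
introduction of~\cite{GS1} and set aside, because it yields only a weak
filling. Our observation is that his construction can be made to reproduce
$\omega$ exactly, and that the pole of the potential then does the gluing.

\section{K\"ahler neighbourhoods of negative definite plumbings}
\label{s:kahler}

We normalize $d^c$ so that $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. A
real $(1,1)$--form $\eta$ is \emph{positive} if $\eta(v,Jv)>0$ for all
$v\neq0$; a closed positive form is K\"ahler, and in particular symplectic. A
smooth function $\varphi$ is \emph{strictly plurisubharmonic} if $dd^c\varphi$
is positive.

In this section $\Gamma$ is any negative definite plumbing tree, with arbitrary
genera. We fix a complex surface $Z$ and compact smooth complex curves
$E_1,\dots,E_n\subset Z$ meeting transversely according to $\Gamma$. Their
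union is denoted by $E$, and their intersection points are called \emph{nodes}.

\begin{thm}\label{t:nbhd}
Let $S_1,\dots,S_n\subset(X,\omega)$ be closed symplectic surfaces meeting
$\omega$--orthogonally according to $\Gamma$. Then there are an open
neighbourhood $U$ of $E$, an open embedding $F\colon U\to X$ with $F(E_i)=S_i$,
and a strictly plurisubharmonic function $\varphi$ on $U-E$, such that
$F^*\omega=dd^c\varphi$ on $U-E$ and $\varphi\to-\infty$ at $E$.
\end{thm}

We deduce this from the following construction and the standard neighbourhood
theorem.

\begin{thm}\label{t:model}
For any $a_1,\dots,a_n>0$ there is a K\"ahler form $\Omega$ on a neighbourhood
$U$ of $E$ such that
\begin{itemize}
\item the curves $E_i$ meet $\Omega$--orthogonally and $\int_{E_i}\Omega=a_i$;
\item $\Omega=dd^c\varphi$ on $U-E$, for a smooth function $\varphi$ which
tends to $-\infty$ at $E$.
\end{itemize}
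\end{thm}

\begin{thm}[Moser; see {\cite[Proposition~3.5]{Sy1},
\cite[Theorem~3.1]{GS2}}]\label{t:moser}
Let $\bigcup C_i$ and $\bigcup C_i'$ be configurations of closed embedded
symplectic surfaces in two symplectic $4$--manifolds, meeting orthogonally
according to the same plumbing graph. If $C_i$ and $C_i'$ have the same area
for every $i$, then some symplectomorphism between neighbourhoods of the two
configurations takes each $C_i$ to $C_i'$. \qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:nbhd} from Theorem~\ref{t:model}]
Take $a_i=\int_{S_i}\omega$ in Theorem~\ref{t:model}. After shrinking $U$,
Theorem~\ref{t:moser} gives $F$ with $F^*\omega=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
Give each line bundle $\mathcal O(E_j)$ a Hermitian metric which is flat near
all the nodes. Let $\nu_j\colon Z\to[0,\infty)$ be the squared norm of the
holomorphic section cutting out $E_j$, and let $\nu=\nu_1\cdots\nu_n$. The
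potential will be
\begin{equation}\label{e:phi}
\varphi=\sum_j b_j\log\nu_j+u+K\nu ,
\end{equation}
where $b_j$ and $K$ are positive constants and $u$ is smooth on $Z$. We choose
the three terms in turn.

\smallskip
\emph{The areas.} Let $Q=(E_i\cdot E_j)$ and solve $Qb=-a$. To see that all
$b_i$ are positive, write $b=b^+-b^-$ with $b^\pm$ nonnegative and of disjoint
supports. As $Q$ is nonnegative off the diagonal,
\[
b^-\cdot Qb^-=b^-\cdot Qb^++b^-\cdot a\geq0 ,
\]
so $b^-=0$ by negative definiteness. Now $b_i=0$ would give
$-a_i=(Qb)_i\geq0$, which is false.

The form $-dd^c\log\nu_j$ extends smoothly over $E_j$ as the Chern form of
$\mathcal O(E_j)$, whose integral over $E_i$ is $E_i\cdot E_j$. Hence
$dd^c\sum b_j\log\nu_j$ extends to a closed real $(1,1)$--form $\theta$ on $Z$.
It vanishes near the nodes, and $\int_{E_i}\theta=-(Qb)_i=a_i$.

\smallskip
\emph{Positivity along the curves, and orthogonality.} Choose a positive area
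form $\alpha_i$ on $E_i$ of total area $a_i$. Since $\alpha_i-\theta|_{E_i}$
has integral zero, it equals $dd^cu_i$ for a smooth function $u_i$ on $E_i$.
Since $\Gamma$ is a tree, we can add constants to the $u_i$ so that they agree
at the nodes. Near a node $P$ take holomorphic coordinates $(x,y)$ with
$E_i=\{y=0\}$ and $E_j=\{x=0\}$. There the function
\[
u_i(x)+u_j(y)-u_i(P)
\]
extends both $u_i$ and $u_j$. A partition of unity now gives a smooth function
$u$ on $Z$ which restricts to $u_i$ on each $E_i$ and is given by this formula
near each node.

The form $\eta=\theta+dd^cu$ restricts to $\alpha_i$ on $E_i$, and near a node
it is the product form $\alpha_i(x)+\alpha_j(y)$. So at a node $\eta$ is
positive and the two branches are $\eta$--orthogonal.

\smallskip
\emph{Positivity in the remaining directions.} Locally $\nu=k|g|^2$, where
$k>0$ is smooth and $g$ is the equation of $E$: in suitable coordinates $g=y$
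at a smooth point and $g=xy$ at a node. For a tangent vector $v$ of $Z$ based
at a point of $E$ we therefore have
\[
dd^c\nu(v,Jv)=\frac{k}{\pi}\,|dg(v)|^2\geq0 .
\]
This vanishes exactly when $v$ is tangent to some $E_i$ or is based at a node,
and in both cases $\eta(v,Jv)>0$ for $v\neq0$. So $dd^c\nu(v,Jv)$ has a
positive lower bound on the compact set of unit vectors $v\in TZ|_E$ with
$\eta(v,Jv)\leq0$. It follows that for large $K$ the form
\[
\Omega=\eta+K\,dd^c\nu
\]
is positive at every point of $E$, and hence on a neighbourhood $U$ of $E$.

The added term vanishes on each $TE_i$ and at the nodes, so it affects neither
the areas nor the orthogonality. Finally, $\Omega=dd^c\varphi$ on $U-E$ with
$\varphi$ as in~\eqref{e:phi}, and $\varphi\to-\infty$ at $E$ because all $b_j$
are positive.
\end{proof}

\section{Symplectic forms on Milnor fibers}\label{s:milnor}

We first fix notation. Let $(V,0)$ be a normal surface singularity and
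$\pi\colon Z\to V$ a good resolution. Thus $\pi$ is proper, it is biholomorphic
over $V-\{0\}$, and $E=\pi^{-1}(0)$ is a normal crossing curve with smooth
components. The dual graph of $E$ is negative definite~\cite{Mu}.

A \emph{smoothing} of $V$ is a flat map germ $f\colon(\cV,0)\to(\C,0)$ whose
fiber $V_t=f^{-1}(t)$ is $V$ for $t=0$ and is smooth for $t\neq0$. We represent
$\cV$ by a closed analytic subset of a ball about $0\in\C^N$, so small that
$\cV-\{0\}$ is smooth and $f$ is a submersion there. Put
\[
\rho=|z|^2,\qquad V_t[a,b]=V_t\cap\{a\leq\rho\leq b\}.
\]
For all sufficiently small $\epsilon>0$ the following standard facts hold; see
\cite[Chapter~2]{Lo} for (a) and (c), and \cite{Mu,Du} for (b).
\begin{enumerate}
\item[(a)] The restriction of $\rho$ to $V$ has no critical point with
$0<\rho\leq\epsilon$.
\item[(b)] The set $\pi^{-1}(V_0[0,\epsilon])$ is a closed tubular
neighbourhood of $E$, that is, a copy of the plumbing.
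\item[(c)] For $t\neq0$ small compared with $\epsilon$, the set
$V_t[0,\epsilon]$ is a compact $4$--manifold with boundary, whose
diffeomorphism type does not depend on $\epsilon$ or $t$. This is the
\emph{Milnor fiber} $B$.
\end{enumerate}

\begin{thm}\label{t:milnor}
Let $\epsilon$ be as above, and let $\varphi$ be a strictly plurisubharmonic
function on $V_0[0,\epsilon]-\{0\}$ which tends to $-\infty$ at $0$. Then $B$
has a symplectic form for which a collar of $\partial B$ is symplectomorphic to
a collar of the boundary in $(V_0[0,\epsilon]-\{0\},dd^c\varphi)$.
\end{thm}

\begin{proof}
We begin by making the form Euclidean near $0$. Let $w=\varphi-\rho$, and let
$c$ be smaller than the minimum of $w$ on $V\cap\{\rho=\epsilon\}$. Choose a
smooth convex function $\kappa\colon\R\to\R$ which is constant on
$(-\infty,c-1]$ and is the identity on $[c,\infty)$. Then $0\leq\kappa'\leq1$.
For $\psi=\rho+\kappa(w)$ we get
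\[
dd^c\psi=\bigl(1-\kappa'(w)\bigr)\,dd^c\rho+\kappa'(w)\,dd^c\varphi
+\kappa''(w)\,dw\wedge d^cw .
\]
This is a convex combination of two positive forms plus a semipositive form, so
it is positive on $V_0[0,\epsilon]-\{0\}$. Near $\{\rho=\epsilon\}$ it equals
$dd^c\varphi$. Since $w\to-\infty$ at $0$, it equals $dd^c\rho$ on
$\{0<\rho\leq2\delta\}$ for some $\delta\in(0,\epsilon/2)$.

Next we move to a nearby fiber. By (a), the map $(f,\rho)$ on $\cV$ is a
submersion at every point of the compact set $A=V_0[\delta,\epsilon]$.
Ehresmann's theorem gives, for small $t$, diffeomorphisms
$h_t\colon A\to V_t[\delta,\epsilon]$ which preserve $\rho$ and depend smoothly
on $t$, with $h_0=\mathrm{id}$. Let $\lambda$ be the $1$--form $d^c\rho$ on
$\C^N$. Let $\chi$ be a smooth function on $A$ equal to $1$ near
$\{\rho=\delta\}$ and to $0$ near $\{\rho=\epsilon\}$. The closed forms
\[
\omega_t=dd^c\psi+d\bigl(\chi\cdot(h_t^*\lambda-h_0^*\lambda)\bigr)
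\]
converge to $dd^c\psi$ uniformly on $A$ as $t\to0$. So we can fix $t\neq0$ so
small that $\omega_t$ is symplectic and $V_t[0,\epsilon]=B$.

Near $\{\rho=\delta\}$ we have $dd^c\psi=h_0^*d\lambda$, and hence
$\omega_t=h_t^*d\lambda$. Therefore the form $(h_t)_*\omega_t$ on
$V_t[\delta,\epsilon]$ extends over $V_t[0,\delta]$ by $d\lambda$, which is
symplectic there because $V_t$ is a complex submanifold of the ball. Near
$\{\rho=\epsilon\}$ we have $\omega_t=dd^c\varphi$, so $h_t$ is the required
symplectomorphism of collars.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}

The only property of $\cG$ that we need is the one which supplies the disks
$B_\Gamma$.

\begin{thm}[{\cite[Section~8]{SSW}; see also \cite[Theorem~1.4]{BS}}]
\label{t:ssw}
Every $\Gamma\in\cG$ is the dual graph of a good resolution of a normal surface
singularity which has a smoothing whose Milnor fiber is a rational homology
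disk. \qed
\end{thm}

(In~\cite{SSW} the trees $\Lambda_{0,q,0}$ are listed in the class $\mathcal C$
rather than in $\mathcal M$. They are the trees of \cite[Figure~1(f)]{BS}.)

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\pi\colon Z\to V$ be the resolution and $B_\Gamma$ the Milnor fiber given
by Theorem~\ref{t:ssw}. Apply Theorem~\ref{t:nbhd} to $E=\pi^{-1}(0)$ to get
$U$, $F$ and $\varphi$, and identify $Z-E$ with $V-\{0\}$ by $\pi$. As $\pi$ is
proper, $\varphi$ tends to $-\infty$ at $0$, and we can choose $\epsilon$ as in
Section~\ref{s:milnor} with $\pi^{-1}(V_0[0,\epsilon])\subset U$. By (b),
\[
S_\Gamma=F\bigl(\pi^{-1}(V_0[0,\epsilon])\bigr)
\]
is a tubular neighbourhood of $\bigcup S_i$. Since $F^*\omega=dd^c\varphi$ off
$E$, Theorem~\ref{t:milnor} gives a symplectic form on $B_\Gamma$ and a
symplectomorphism from a collar of $\partial B_\Gamma$ onto a collar of
$\partial S_\Gamma$ in $(S_\Gamma,\omega)$. Use this map to glue $B_\Gamma$ in
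place of $S_\Gamma$. The two forms agree on the collar, so they define a
symplectic form on $X_\Gamma$ which equals $\omega$ on $X-\intr S_\Gamma$.
\end{proof}

\begin{rem}
The proof applies word for word to any smoothing of a singularity whose
resolution graph is a tree, and $S_\Gamma$ can be taken inside any given
neighbourhood of $\bigcup S_i$. A small addition removes the restriction to
trees, and so recovers the general theorem of~\cite{PS}.

That restriction served only to make the functions $u_i$ agree at the nodes. In
general, add a constant to $u_i$ so that $u_i\geq0$. At each node $P\in E_i$
take a holomorphic coordinate $x_P$ on $E_i$ centred at $P$ and a bump function
$\beta_P$ equal to $1$ near $P$, the supports being disjoint and contained in
the charts. For $\tau_P\in(0,1]$ put
\[
v_i=\sum_P\beta_P\log(|x_P|^2+\tau_P).
\]
This function is subharmonic near the nodes, and elsewhere its second
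derivatives are bounded independently of the $\tau_P$. Hence
$dd^cv_i>-C\alpha_i$ for some $C>0$ independent of the $\tau_P$. Take
$\tau_P=e^{-Cu_i(P)}$, and replace $u_i$ by $u_i+v_i/C$ and $\alpha_i$ by the
area form $\alpha_i+dd^cv_i/C$. The areas are unchanged, and now every $u_i$
vanishes at every node of $E_i$.
\end{rem}

\end{document}
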